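\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\1{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\ft[1]{\widehat{#1}}
\newcommand\pr[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ai}{Ai}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Unconditional Schauder frames of exponentials]
{Unconditional Schauder frames of exponentials in Banach function spaces and for singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lev and Tselishchev showed that $L^p(\Omega)$, $p\ne2$, has no unconditional Schauder frame of exponentials if $\Omega\subset\R^d$ has positive and finite measure. We prove that a Banach function space over a measure which is not purely singular has such a frame if and only if it is $L^2(\Omega)$ with an equivalent norm. We also exclude such frames in $L^p(\mu)$, $p\ne2$, for self-similar measures on the line and in the plane, and for curved hypersurfaces. Other singular measures behave differently: on the twisted cubic these frames exist for $1<p<3$, and do not exist for $p>3$.
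\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A sequence $\{u_n\}$ in a Banach space is an \emph{unconditional basis} if each vector is the sum of exactly one series $\sum c_nu_n$, and this series converges in every order. The exponentials
\[
e_\lambda(x)=e^{2\pi i\lambda\cdot x}
\]
with $\lambda\in\Z^d$ form such a basis in $L^2([0,1]^d)$. By a theorem of Gaposhkin \cite{Gap58}, no choice of frequencies gives one in $L^p(\Omega)$, $p\ne2$, where $\Omega\subset\R^d$ has positive and finite measure.

Giving up uniqueness leads to a wider notion. A system $\{(u_n,u_n^*)\}\subset X\times X^*$ is an \emph{unconditional Schauder frame} in a Banach space $X$ if
\[
f=\sum_n u_n^*(f)u_n,\qquad f\in X,
\]
with unconditional convergence. It is \emph{$K$-unconditional} if $\|\sum\theta_nu_n^*(f)u_n\|\le K\|f\|$ whenever $|\theta_n|\le1$. We call it a frame \emph{of exponentials} if $u_n=e_{\lambda_n}$, with no restriction on the points $\lambda_n\in\R^d$ or on the functionals.

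Nitzan, Olevskii and Ulanovskii \cite{NOU16} proved that $L^2(\Omega)$ has a Hilbert space frame of exponentials, and hence an unconditional Schauder frame of exponentials, for every $\Omega\subset\R^d$ of finite measure. Lev and Tselishchev proved that $L^p(\Omega)$ has none if $p\ne2$. They treated $1<p<2$, and $p>2$ for sets with interior points, in \cite{LT25}, and the remaining case in \cite{LT26}.

\subsection{}
Our main result replaces $L^p$ by an arbitrary lattice norm, and $\Omega$ by any measure with an absolutely continuous part. Let $\mu$ be a finite positive Borel measure on $\R^d$. A \emph{Banach function space over $\mu$} is a Banach space $X$ of complex measurable functions, identified $\mu$-a.e., which contains the constants and has the following property: if $f\in X$ and $|g|\le|f|$, then $g\in X$ and $\|g\|\le\|f\|$. We assume neither reflexivity nor any invariance.

\begin{thm}\label{thm:main}
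Let $X$ be a Banach function space over a measure $\mu$ which is not purely singular. Then $X$ has an unconditional Schauder frame of exponentials if and only if $\mu$ has the same null sets as Lebesgue measure on a set $\Omega$ of finite measure, and $X=L^2(\Omega)$ with an equivalent norm.

Moreover, let $D$ be the least ratio $B/A$ for which $A\|f\|_{L^2(\Omega)}\le\|f\|_X\le B\|f\|_{L^2(\Omega)}$ on $X$. Then every $K$-unconditional Schauder frame of exponentials has $K\ge D/2$. If $\Omega$ is bounded, there is one with $K\le D$.
\end{thm}

The case $X=L^p(\Omega)$ is the theorem of \cite{LT25,LT26}. Theorem \ref{thm:main} also excludes spaces which no power scale separates from $L^2$, such as the Lorentz spaces $L^{2,r}(\Omega)$, $r\ne2$, and the Orlicz spaces $L^2(\log L)^\alpha(\Omega)$, $\alpha\ne0$. For an integrable weight $w$, it shows that $L^p(w\,dx)$ has such a frame exactly when $p=2$ and $w$ lies between two positive constants a.e.\ on $\{w>0\}$.

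\subsection{}
Next we extend the result of \cite{LT26} to two classes of singular measures. From now on $1\le p<\infty$ and $1/p+1/q=1$.

\begin{thm}\label{thm:trans}
Suppose that for every $N$ there are a nonzero finite positive measure $\nu$ and distinct points $t_1,\dots,t_N$ such that $\nu*\delta_{t_j}\ll\mu$ for all $j$. Then $L^p(\mu)$, $p\ne2$, has no unconditional Schauder frame of exponentials.
\end{thm}

\begin{cor}\label{cor:ss}
The conclusion holds if $\mu$ is a convergent infinite convolution of discrete probability measures, each with at least two atoms. It also holds if $\mu$ is a self-similar measure on $\R$ or $\R^2$ other than a point mass.
\end{cor}

The weights, contraction ratios and overlaps are arbitrary here. In particular the corollary covers all Bernoulli convolutions, including the Cantor measure of Jorgensen and Pedersen \cite{JP98}, whose $L^2$ space has an orthonormal basis of exponentials.

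\begin{thm}\label{thm:surf}
Let $\mu$ be the area measure on a smooth hypersurface of finite area in $\R^d$, $d\ge2$, whose Gaussian curvature is nonzero at some point. Then $L^p(\mu)$, $p\ne2$, has no unconditional Schauder frame of exponentials.
\end{thm}

This applies to small spherical caps, which do have Fourier frames for $p=2$ \cite{Lev18}.

\subsection{}
These results might suggest that $p=2$ is always necessary. This is false already for an algebraic curve in $\R^3$.

\begin{thm}\label{thm:cubic}
Let $\mu$ be arc length on the curve $\{(x,x^2,x^3):0\le x\le1\}$. Then $L^p(\mu)$ has an unconditional Schauder frame of exponentials if $1<p<3$, and has none if $p>3$.
\end{thm}

So the hypothesis on $\mu$ in Theorem \ref{thm:main} cannot be dropped, and a hypersurface cannot be replaced by a general submanifold in Theorem \ref{thm:surf}. We do not decide the case $p=3$. Unconditional Schauder frames of unimodular functions were constructed in \cite{LT25} for all $p>1$, by a different method based on the Haar and Rademacher systems.

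\subsection{}
The closest earlier work outside \cite{LT25,LT26} concerns Hilbert spaces. For Fourier frames in $L^2(\mu)$, the condition on the density is due to Lai \cite{Lai11} and Dutkay and Lai \cite{DL14}, and the law of pure type to He, Lai and Lau \cite{HLL13}. Since unconditional Schauder frames in a Hilbert space can be rescaled to frames \cite{Tse25}, we claim no novelty for the case $X=L^2(\mu)$ of Theorem \ref{thm:main}.

The idea of comparing translated pieces of a measure is taken from \cite{DL14}. We combine it with Khintchine's inequality on both sides of the duality. This needs no perturbation of the frequencies and no transference to the torus, which are the first steps in \cite{LT26}. Section \ref{sec:decay} adapts to $L^p$ the arguments of \cite{ILLW22,Shi21}, as combined in \cite{LL25}, together with the averaging over modulations in \cite[Section 6]{LT26}. Other borrowed ideas are credited where they are used.

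\subsection*{Disclosure of AI usage}
The proofs and the text were produced by an AI model (Claude).

\section{Preliminaries}

\subsection{}
We write $\pr{f}{\sigma}$ for the bilinear pairing of $X$ with $X^*$, and $|E|$ for Lebesgue measure. Every unconditional Schauder frame is $K$-unconditional for some $K$ \cite[Lemma 2.2]{LT26}. Choosing the scalars $\theta_n$ suitably gives
\begin{equation}\label{eq:K}
\sum_n|u_n^*(f)|\,|\pr{u_n}{\sigma}|\le K\|f\|_X\|\sigma\|_{X^*},\qquad f\in X,\ \sigma\in X^*.
\end{equation}
In the other direction we have the following standard fact.

\begin{lem}\label{lem:approx}
Let $X$ be reflexive, and let $\{(u_n,u_n^*)\}$ be a system which satisfies \eqref{eq:K} and
\[
\Big|\sum_nu_n^*(f)\pr{u_n}{\sigma}-\pr{f}{\sigma}\Big|\le\tfrac12\|f\|\,\|\sigma\|
\]
for all $f,\sigma$. Then $\{u_n\}$, with suitable functionals, is an unconditional Schauder frame.
\end{lem}

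Indeed, $Sf=\sum u_n^*(f)u_n$ converges unconditionally by \cite[Lemma 2.1]{LT26}, and $\|S-I\|\le\frac12$. The functionals $u_n^*\circ S^{-1}$ are as required; see \cite[Lemma 3.1]{FOSZ14}.

\subsection{}
Let $X$ be a Banach function space over $\mu$ which has a Schauder frame. Then $X$ is separable, so its norm is order continuous \cite[Proposition 1.a.7]{LTz79}. Hence each element of $X^*$ is integration against a finite complex measure $\sigma\ll\mu$, and we identify the two. If $\sigma\in X^*$ and $|\sigma'|\le|\sigma|$, then $\sigma'\in X^*$ and $\|\sigma'\|\le\|\sigma\|$.

Take a norming sequence $\{\sigma_j\}_{j\ge1}$ in the unit ball of $X^*$. Then
\begin{equation}\label{eq:s0}
\sigma_0=\sum_{j\ge1}2^{-j}|\sigma_j|
\end{equation}
is a positive measure with $\|\sigma_0\|_{X^*}\le1$, and it has the same null sets as $\mu$.

\subsection{}
Throughout, $\eps_j$ are independent random variables, uniformly distributed on the unit circle. We use Khintchine's inequalities in the form
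\begin{equation}\label{eq:kh}
\|a\|_2\le\sqrt2\,\E\Big|\sum\eps_ja_j\Big|,\qquad
\E\Big|\sum\eps_ja_j\Big|^p\le C_p\|a\|_2^p .
\end{equation}
The constant $\sqrt2$ follows from $\E|\sum\eps_ja_j|^4\le2\|a\|_2^4$ and H\"older's inequality.

\begin{lem}\label{lem:sq}
Let $\{(u_n,u_n^*)\}$ be a $K$-unconditional Schauder frame in a Banach function space $X$. Take finitely many disjointly supported $f_j\in X$ and finitely many mutually singular $\sigma_l\in X^*$. Then
\[
\sum_n\Big(\sum_j|u_n^*(f_j)|^2\Big)^{1/2}\Big(\sum_l|\pr{u_n}{\sigma_l}|^2\Big)^{1/2}
\le2K\Big\|\sum_jf_j\Big\|_X\Big\|\sum_l\sigma_l\Big\|_{X^*}.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:K} to $\sum\eps_jf_j$ and $\sum\eps_l'\sigma_l$, where $\{\eps'_l\}$ is an independent copy of the sequence. The two norms do not depend on the random factors. Take expectations and use \eqref{eq:kh} twice.
\end{proof}

\subsection{}\label{sec:inv}
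The existence of an unconditional Schauder frame of exponentials in $L^p(\mu)$ survives three operations on $\mu$: restriction to a subset, multiplication by a density bounded above and below, and a rigid motion. For the first, extend $f$ by zero, expand it, and restrict the series. The second gives an equivalent norm. The third takes exponentials to constant multiples of exponentials.

\section{Comparison of translates}

\subsection{}
The next lemma is the basis of both Theorem \ref{thm:main} and Theorem \ref{thm:trans}. It uses only that translation does not change the modulus of a Fourier transform.

\begin{lem}\label{lem:trans}
Let $\{(e_{\lambda_n},u_n^*)\}$ be a $K$-unconditional Schauder frame in a Banach function space $X$. Let $\nu$ be a positive measure. For $i$ in a finite index set, let $E_i$ be a Borel set with $\nu(E_i)<\infty$, and let $T_i\subset\R^d$ be finite. Denote by $\nu_{i,t}$ the translate of $\nu|_{E_i}$ by $t\in T_i$. Assume that all the sets $E_i+t$ are pairwise disjoint and that all $\nu_{i,t}$ belong to $X^*$. Then for any vectors $a_i=(a_{i,t})_{t\in T_i}$ and $b_i=(b_{i,t})_{t\in T_i}$,
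\begin{equation}\label{eq:trans}
\sum_i\nu(E_i)\|a_i\|_2\|b_i\|_2\le2K\Big\|\sum_{i,t}a_{i,t}\1_{E_i+t}\Big\|_X\Big\|\sum_{i,t}b_{i,t}\nu_{i,t}\Big\|_{X^*}.
\end{equation}
\end{lem}

\begin{proof}
The number $c_{i,n}=|\pr{e_{\lambda_n}}{\nu_{i,t}}|$ does not depend on $t$. Expanding $\1_{E_i+t}$ in the frame gives
\[
\nu(E_i)=\pr{\1_{E_i+t}}{\nu_{i,t}}\le\sum_nc_{i,n}|u_n^*(\1_{E_i+t})|.
\]
Put $f_{i,t}=a_{i,t}\1_{E_i+t}$ and $\sigma_{i,t}=b_{i,t}\nu_{i,t}$. Multiply by $|a_{i,t}|^2$, sum over $t$, and apply the Cauchy--Schwarz inequality to obtain
\[
\nu(E_i)\|a_i\|_2\le\sum_nc_{i,n}\Big(\sum_t|u_n^*(f_{i,t})|^2\Big)^{1/2}.
\]
We also have $c_{i,n}\|b_i\|_2=(\sum_t|\pr{e_{\lambda_n}}{\sigma_{i,t}}|^2)^{1/2}$. So, by Cauchy--Schwarz in $i$, the left side of \eqref{eq:trans} is at most
\[
\sum_n\Big(\sum_{i,t}|u_n^*(f_{i,t})|^2\Big)^{1/2}\Big(\sum_{i,t}|\pr{e_{\lambda_n}}{\sigma_{i,t}}|^2\Big)^{1/2}.
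\]
Lemma \ref{lem:sq} completes the proof.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:trans}]
Suppose that $L^p(\mu)$ has a $K$-unconditional Schauder frame of exponentials. Given $N$, write $\nu*\delta_{t_j}=\rho_j\mu$. For $\nu$-a.e.\ $x$ we have $0<\rho_j(x+t_j)<\infty$. Hence there are a Borel set $E$ with $\nu(E)>0$ and numbers $w_j>0$ such that
\[
w_j^p\le\rho_j\le2w_j^p\quad\text{on }E+t_j,\qquad 1\le j\le N.
\]
We may take $E$ of so small a diameter that the sets $E+t_j$ are disjoint.

Since $\mu(E+t_j)\le w_j^{-p}\nu(E)$, we have
\[
\|\1_{E+t_j}\|_p\le w_j^{-1}\nu(E)^{1/p},\qquad\|\rho_j\1_{E+t_j}\|_q\le2w_j\nu(E)^{1/q}.
\]
Lemma \ref{lem:trans}, with the single set $E$, therefore gives
\[
\|a\|_2\|b\|_2\le4K\|(a_j/w_j)\|_p\,\|(b_jw_j)\|_q .
\]
If $p>2$, take $a_j=w_j$, and let $b$ be the coordinate vector at an index where $w_j$ is smallest. If $p<2$, take $b_j=1/w_j$, and let $a$ be the coordinate vector at an index where $w_j$ is largest. In both cases $4K\ge N^{|1/2-1/p|}$, which fails for large $N$.
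\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
A sum of $N$ two-point sets has more than $N$ elements. For an infinite convolution we may thus take as $\nu$ the convolution of all factors but the first $N$.

Now let $\mu=\sum p_i(S_i)_*\mu$, where $p_i>0$ and the $S_i$ are contracting similarities. As $\mu$ is not a point mass, two of the maps, say $S_1$ and $S_2$, have different fixed points. In $\R$ and $\R^2$ the linear parts of $S_1^2$ and $S_2^2$ commute. The maps $S_1^2$ and $S_2^2$ themselves do not, since commuting contractions share their fixed point. Hence
\[
S_1^2S_2^2(x)=Ax+v,\qquad S_2^2S_1^2(x)=Ax+v',
\]
with $A$ invertible and $v\ne v'$. The $N$-fold compositions of these two maps are $A^Nx+t$, where $t\in\sum_{l<N}\{A^lv,A^lv'\}$. Each takes $\mu$ to a measure bounded by a multiple of $\mu$. So Theorem \ref{thm:trans} applies with $\nu=(A^N)_*\mu$.
\end{proof}

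\section{Identification of the space}

In this section we prove Theorem \ref{thm:main}. Sufficiency is the theorem of \cite{NOU16} quoted above. If $\Omega$ is bounded, the Fourier expansion on a cube containing $\Omega$ is $1$-unconditional in $L^2(\Omega)$, and so it is $D$-unconditional in $X$.

For the converse, let $\{(e_{\lambda_n},u_n^*)\}$ be a $K$-unconditional Schauder frame in $X$. Let $\sigma_0$ be as in \eqref{eq:s0}. Choose a Borel set $\Omega$ such that $\sigma_0$ is singular off $\Omega$ and has a positive density $h_0$ on $\Omega$. By hypothesis $|\Omega|>0$. For a function $h$ vanishing off $\Omega$, we write $h\in X^*$ if $h\,dx\in X^*$.

\subsection{}
We first deal with the absolutely continuous part.

\begin{lem}\label{lem:L2}
If $f\in X$, and $h\in X^*$ vanishes off $\Omega$, then
\begin{equation}\label{eq:L2}
\|f\|_{L^2(\Omega)}\|h\|_{L^2(\Omega)}\le2K\|f\|_X\|h\|_{X^*}.
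\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_m=\{x\in\Omega:|x|<m,\ h_0(x)>1/m\}$. Lebesgue measure on $\Omega_m$ is bounded by $m\sigma_0$, so it belongs to $X^*$. By monotone convergence and the lattice property, we may assume that $f$ and $h$ are simple functions vanishing off some $\Omega_m$.

Fix $\delta>0$. As $x$ runs through $[0,\delta)^d$, the array
\[
\big(f(x+t),\,h(x+t),\,\1_{\Omega_m}(x+t)\big)_{t\in\delta\Z^d}
\]
takes finitely many values. Let $E_i$ be its level sets, and let $T_i=\{t\in\delta\Z^d:E_i+t\subset\Omega_m\}$. Apply Lemma \ref{lem:trans} with Lebesgue measure as $\nu$, and with $a_{i,t}$, $b_{i,t}$ the values of $f$, $h$ on $E_i+t$. After the substitution $x=\delta y$, the result is
\begin{equation}\label{eq:riem}
\int_{[0,1)^d}\big(R_\delta|f|^2\big)^{1/2}\big(R_\delta|h|^2\big)^{1/2}dy\le2K\|f\|_X\|h\|_{X^*},
\end{equation}
where $R_\delta g(y)=\delta^d\sum_{j\in\Z^d}g(\delta y+\delta j)$.

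The operators $R_\delta:L^1(\R^d)\to L^1([0,1)^d)$ are contractions. As $\delta\to0$, $R_\delta g$ tends to the constant $\int g$ for continuous $g$ of compact support, and hence for all $g\in L^1$. The two square roots in \eqref{eq:riem} thus converge in $L^2$ to the constants $\|f\|_2$ and $\|h\|_2$.
\end{proof}

Taking $h=\1_{\Omega_m}\ne0$ and $f=1$, we see that $|\Omega|<\infty$. More generally, \eqref{eq:L2} gives $\|f\|_{L^2(\Omega)}\le C\|f\|_X$ and $\|h\|_{L^2(\Omega)}\le C\|h\|_{X^*}$.

\subsection{}
Next we remove the singular part. As in \cite[Lemma 5.1]{LT26}, we average translates of the expansion.

\begin{lem}
The measure $\mu$ is absolutely continuous.
\end{lem}

\begin{proof}
Given $f\in X$, the partial sums $f_N=\sum_{n\le N}u_n^*(f)e_{\lambda_n}$ are defined on all of $\R^d$. Translation multiplies their coefficients by unimodular numbers, so $\|f_N(\cdot+t)\|_X\le K\|f\|_X$ for every $t$. Let $\rho\ge0$ be continuous, with compact support and integral $1$. Then
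\[
\int|f_N|\,(\sigma_0*\rho)\,dx=\int\rho(t)\int|f_N(x+t)|\,d\sigma_0(x)\,dt\le K\|f\|_X .
\]
Since $f_N\to f$ in $L^1(\sigma_0)$, a subsequence converges a.e.\ on $\Omega$. By Fatou's lemma, $\1_\Omega(\sigma_0*\rho)$ belongs to $X^*$ and has norm at most $K$.

Lemma \ref{lem:L2} now bounds this function in $L^2$, uniformly in $\rho$. Replacing $\rho$ by its translates, we get
\[
\int_{\Omega_m+t}|\sigma_0*\rho|^2\,dx\le C,\qquad t\in\R^d .
\]
Fix $m$ with $|\Omega_m|>0$ and integrate over $|t|<R+m$. This bounds $\sigma_0*\rho$ in $L^2$ of the ball $|x|<R$, again uniformly in $\rho$. Letting $\rho$ run through an approximate identity shows that $\sigma_0$ has an $L^2$ density on this ball. Finally, $R$ is arbitrary and $\mu\ll\sigma_0$.
\end{proof}

\subsection{}
Thus $\mu$ has the same null sets as Lebesgue measure on $\Omega$, and \eqref{eq:L2} applies to every element of $X^*$. Put
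\[
\alpha=\sup_{f\ne0}\frac{\|f\|_{L^2(\Omega)}}{\|f\|_X},\qquad
B=\sup_{h\ne0}\frac{\|h\|_{L^2(\Omega)}}{\|h\|_{X^*}},
\]
so that $\alpha B\le2K$. By the Hahn--Banach theorem, $\|f\|_X\le B\|f\|_{L^2(\Omega)}$ for $f\in X$. Hence $X$ is a closed subspace of $L^2(\Omega)$. It contains the bounded functions, so it is the whole space, and $D\le\alpha B\le2K$. This proves Theorem \ref{thm:main}. \qed

\section{An obstruction from Fourier decay}\label{sec:decay}

In this section we assume that, for some $x_0$ and some $s,c>0$,
\begin{equation}\label{eq:mass}
\mu(B(x_0,r))\ge cr^s,\qquad0<r\le1 .
\end{equation}

\begin{lem}\label{lem:count}
If $\{(e_{\lambda_n},u_n^*)\}$ is an unconditional Schauder frame in $L^p(\mu)$, then
\[
\sum_{|\lambda_n|\le T}|u_n^*(f)|\le CT^{s/p}\|f\|_p,\qquad T\ge1 .
\]
\end{lem}

\begin{proof}
Let $B=B(x_0,1/(8T))$. Then $|\int_Be_\lambda\,d\mu|\ge\frac12\mu(B)$ for $|\lambda|\le T$. By \eqref{eq:K} with $\sigma=\1_B\mu$, the sum is at most $2K\mu(B)^{-1/p}\|f\|_p$.
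\end{proof}

\begin{lem}\label{lem:decay}
Suppose that a bounded function $\psi$ satisfies $\int\psi\,d\mu\ne0$ and $|\ft{\psi\mu}(\xi)|\le C(1+|\xi|)^{-\beta/2}$, where $0<\beta<d$. If $p>2s/\beta$, then $L^p(\mu)$ has no unconditional Schauder frame of exponentials.
\end{lem}

\begin{proof}
Suppose that it has one. Expanding $e_m$ and pairing with $e_{-m}\psi\mu$ gives
\begin{equation}\label{eq:mod}
\int\psi\,d\mu=\sum_nu_n^*(e_m)\,\ft{\psi\mu}(m-\lambda_n).
\end{equation}
We average this over $m\in I_R=\{-R,\dots,R\}^d$. Since $\beta<d$, the mean of $(1+|m-\lambda|)^{-\beta}$ is at most $C(R+|\lambda|)^{-\beta}$. Let $w_n^2$ be the mean of $|u_n^*(e_m)|^2$.

By \eqref{eq:kh}, the random function $f=(\#I_R)^{-1/2}\sum_{m\in I_R}\eps_me_m$ satisfies $w_n\le\sqrt2\,\E|u_n^*(f)|$ and $\E\|f\|_p\le C$. So Lemma \ref{lem:count} gives $\sum_{|\lambda_n|\le T}w_n\le CT^{s/p}$, uniformly in $R$. Now \eqref{eq:mod} and the Cauchy--Schwarz inequality yield
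\[
\Big|\int\psi\,d\mu\Big|\le C\sum_nw_n(R+|\lambda_n|)^{-\beta/2}\le C\sum_{j\ge0}(2^jR)^{s/p-\beta/2}.
\]
The right side tends to zero as $R\to\infty$, a contradiction.
\end{proof}

\section{Curved hypersurfaces}

\subsection{}
We turn to Theorem \ref{thm:surf}. Put $k=d-1$. By Section \ref{sec:inv}, we may assume that $\mu$ is Lebesgue measure on a ball $U\subset\R^k$, lifted to the graph of a smooth function $\varphi$. We take $U$ so small that near $\overline U$ the Hessian of $\varphi$ is invertible and $\nabla\varphi$ is injective. The exponentials become
\[
u_\lambda(x)=\exp2\pi i\big(\xi\cdot x+\tau\varphi(x)\big),\qquad\lambda=(\xi,\tau)\in\R^k\times\R .
\]

Fix open balls $U_1\Subset U_2\Subset U$ and a nonnegative $\psi\in C_c^\infty(U)$ equal to $1$ on $U_2$. Call $\lambda$ \emph{stationary} if $\xi+\tau\nabla\varphi$ vanishes somewhere in $\overline{U_2}$. The method of stationary phase (see \cite[Chapter VIII]{Ste93} and \cite[Section 7.7]{Hor90}) gives
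\begin{align}
|\pr{u_\lambda}{\psi}|&\le C(1+|\lambda|)^{-k/2}&&\text{for all }\lambda,\label{eq:up}\\
|\pr{u_\lambda}{\psi}|&\ge c|\tau|^{-k/2}&&\text{if $\lambda$ is stationary and $|\tau|\ge\tau_0$}.\label{eq:low}
\end{align}
In \eqref{eq:low} the critical point is unique and nondegenerate, and it ranges over a compact set on which $\psi=1$; this makes the constants uniform. Also, since $\nabla\varphi(\overline{U_1})$ is a compact subset of the open set $\nabla\varphi(U_2)$,
\begin{equation}\label{eq:nonst}
|\xi+\tau\nabla\varphi|\ge c|\lambda|\quad\text{on }U_1,\qquad\text{if $\lambda$ is not stationary.}
\end{equation}

For $p>2$ the theorem follows from \eqref{eq:up} and Lemma \ref{lem:decay} with $s=\beta=k$.

\subsection{}
Let $p<2$. Suppose that the functions $u_n=u_{\lambda_n}$, where $\lambda_n=(\xi_n,\tau_n)$, form a $K$-unconditional Schauder frame in $L^p(U)$. We will show that each small scale contributes a fixed amount to \eqref{eq:K} with $\sigma=\psi$, and that many scales together contribute too much.

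Fix $\chi\in C_c^\infty((0,1)^k)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. For small $\delta$, let $\mathcal Q_\delta$ be the family of cubes $Q=\delta j+[0,\delta)^k$, $j\in\Z^k$, contained in $U_1$. Write $x_Q=\delta j$ and $\chi_Q(x)=\chi(x/\delta-j)$. Expanding each $\1_Q$ in the frame, we obtain
\begin{equation}\label{eq:trace}
c_0\le\sum_{Q\in\mathcal Q_\delta}\pr{\1_Q}{\chi_Q}\le\sum_n\sum_{Q\in\mathcal Q_\delta}|u_n^*(\1_Q)|\,|\pr{u_n}{\chi_Q}|,
\end{equation}
where $c_0>0$ does not depend on $\delta$. Let $L$ be a large integer. We divide the indices $n$ into three classes:
\begin{itemize}
\item[(I)] $|\tau_n|\le(L\delta^2)^{-1}$;
\item[(II)] $|\tau_n|>(L\delta^2)^{-1}$ and $\lambda_n$ is not stationary;
\item[(III)] $|\tau_n|>(L\delta^2)^{-1}$ and $\lambda_n$ is stationary.
\end{itemize}

\subsection{}
For class (I) we compare nearby translates of $Q$. A Taylor expansion handles the error, as in \cite[Lemma 3.1]{LT26}. Let $t_l=(l\delta,0,\dots,0)$ for $1\le l\le L$. The cubes $Q+t_l$ are disjoint, and lie in $U$ if $\delta$ is small. For $x\in Q$ put
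\[
r_l(x)=\varphi(x+t_l)-\varphi(x)-\varphi(x_Q+t_l)+\varphi(x_Q).
\]
Then $|r_l|\le C_1L\delta^2$, where $C_1$ depends only on $\varphi$ and $k$. On $Q$, the function $u_n(x)$ equals $u_n(x+t_l)e^{-2\pi i\tau_nr_l(x)}$ times a unimodular constant.

Define $h_{l,m}$ by $h_{l,m}(x+t_l)=\chi_Q(x)\,(r_l(x)/(L\delta^2))^m$. It is supported in $Q+t_l$ and bounded by $C_1^m$. Expand the exponential factor in a power series and then average over $l$. For $n$ in class (I) this gives
\[
|\pr{u_n}{\chi_Q}|\le L^{-1/2}\sum_{m\ge0}\frac{(2\pi)^m}{m!}\Big(\sum_l|\pr{u_n}{h_{l,m}}|^2\Big)^{1/2}.
\]
Hence, by Lemma \ref{lem:sq},
\[
\sum_{n\in\mathrm{(I)}}|u_n^*(\1_Q)|\,|\pr{u_n}{\chi_Q}|\le2Ke^{2\pi C_1}L^{-1/2}\delta^{k/p}(L\delta^k)^{1/q}.
\]
There are $O(\delta^{-k})$ cubes, so class (I) contributes at most $CL^{1/q-1/2}$ to \eqref{eq:trace}. Since $q>2$, we can fix $L$ so that this is less than $c_0/4$. From now on the constants may depend on $L$.

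In class (II) we have $\delta|\lambda_n|\ge L^{-1/2}|\lambda_n|^{1/2}$. Rescaling $Q$ to the unit cube and integrating by parts with the help of \eqref{eq:nonst}, we get
\[
|\pr{u_n}{\chi_Q}|\le C\delta^k(\delta|\lambda_n|)^{-2k-2}\le C\delta^k|\lambda_n|^{-k-1}.
\]
Sum over dyadic ranges of $|\lambda_n|>(L\delta^2)^{-1}$, using Lemma \ref{lem:count} with $s=k$. It follows that class (II) contributes $O(\delta^2)$. So for all small $\delta$, class (III) contributes at least $c_0/2$.

\subsection{}
Consider a function $g=\sum_Qc_Q\chi_Q$. Since $\ft\chi$ decays rapidly, periodization and Parseval's identity give
\[
\|\ft g\|_1=\int_{\R^k}|\ft\chi(\zeta)|\Big|\sum_Qc_Qe^{-2\pi i\zeta\cdot x_Q/\delta}\Big|\,d\zeta\le C\|c\|_2 .
\]
As $g=\psi g$, Fourier inversion and \eqref{eq:up} imply $|\pr{u_n}{g}|\le C|\tau_n|^{-k/2}\|c\|_2$. By duality and \eqref{eq:low}, for $n$ in class (III) and small $\delta$,
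\[
\Big(\sum_Q|\pr{u_n}{\chi_Q}|^2\Big)^{1/2}\le C|\tau_n|^{-k/2}\le C|\pr{u_n}{\psi}| .
\]
Put $w_n(\delta)=(\sum_{Q\in\mathcal Q_\delta}|u_n^*(\1_Q)|^2)^{1/2}$. By the Cauchy--Schwarz inequality, there is $c_1>0$ such that for all small $\delta$,
\[
\sum_{n\in\mathrm{(III)}}w_n(\delta)|\pr{u_n}{\psi}|\ge2c_1 .
\]

Any given index lies outside class (III) once $\delta$ is small enough. We can therefore choose inductively scales $\delta_1>\delta_2>\cdots$ and \emph{disjoint} finite sets of indices $F_1,F_2,\dots$ with
\[
\sum_{n\in F_j}w_n(\delta_j)|\pr{u_n}{\psi}|\ge c_1 .
\]
Let $f=\sum_{j\le J}\sum_{Q\in\mathcal Q_{\delta_j}}\eps_{j,Q}\1_Q$. Then $\E\|f\|_p\le C(\E\|f\|_2^2)^{1/2}\le C\sqrt J$. Also $w_n(\delta_j)\le\sqrt2\,\E|u_n^*(f)|$ for $j\le J$, by \eqref{eq:kh}. Thus \eqref{eq:K} gives
\[
c_1J\le\sqrt2\,\E\sum_n|u_n^*(f)|\,|\pr{u_n}{\psi}|\le C\sqrt J .
\]
This is false for large $J$, and Theorem \ref{thm:surf} is proved. \qed

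\section{Frames on the twisted cubic}

\subsection{}
It remains to prove Theorem \ref{thm:cubic}. By Section \ref{sec:inv}, we may work in $L^p[0,1]$ with the functions
\begin{equation}\label{eq:chirp}
\exp2\pi i(\lambda_1x+\lambda_2x^2+\lambda_3x^3),\qquad\lambda\in\R^3 .
\end{equation}
By van der Corput's lemma \cite[Chapter VIII]{Ste93}, their integrals over $[0,1]$ are $O((1+|\lambda|)^{-1/3})$. So Lemma \ref{lem:decay}, with $s=1$ and $\beta=2/3$, settles the case $p>3$.

For $1<p<3$ we use a function of the form \eqref{eq:chirp} as a wavelet. Let $a<0$ be a zero of the Airy function, and put
\[
\Psi(y)=\exp i(y^3/3+ay),\qquad M(\xi)=2\pi\Ai(a+2\pi\xi).
\]
Then $\ft\Psi(\xi)=M(-\xi)$ as tempered distributions. Our choice of $a$ gives $M(0)=0$, that is, $\Psi$ has mean zero. Write $\Psi_t(y)=t^{-1}\Psi(y/t)$. Each function $\Psi_t(\cdot-s)$ is a constant multiple of one of the functions \eqref{eq:chirp}.

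\subsection{}
For a function $m$ on $(0,\infty)$, let $\widetilde m(\rho)=\int_0^\infty m(\xi)\xi^{-i\rho}\,d\xi/\xi$ be its Mellin transform.

\begin{lem}\label{lem:mellin}
Both functions $m(\xi)=M(\pm\xi)$ belong to $L^1\cap L^2(d\xi/\xi)$ and satisfy $|\widetilde m(\rho)|\le C(1+|\rho|)^{-2/3}$.
\end{lem}

\begin{proof}
The Airy function and its derivative decay exponentially at $+\infty$. For $z\ge|a|$,
\[
\Ai(-z)=\pi^{-1/2}z^{-1/4}\cos\big(\tfrac23z^{3/2}-\tfrac\pi4\big)+r(z),
\]
where $r(z)=O(z^{-7/4})$ and $r'(z)=O(z^{-5/4})$; see \cite[Chapter 11]{Olv74}. Together with $M(0)=0$, this gives the integrability.

Substitute $\xi=e^v$, so that $\widetilde m$ becomes a Fourier transform in $v$. An integrable function of bounded variation has Fourier transform $O((1+|\rho|)^{-1})$. This disposes of $M(e^v)$, of $M(-e^v)$ for $v<0$, and of the remainder $r$ for $v\ge0$. We are left with
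\[
\int_0^\infty z^{-1/4}e^{i(\pm\theta(v)-\rho v)}\,dv,\qquad z=2\pi e^v-a,\quad\theta=\tfrac23z^{3/2},
\]
for large $|\rho|$. Both $\theta'$ and $\theta''$ are positive and comparable to $e^{3v/2}$. The amplitude $z^{-1/4}$ is decreasing and comparable to $e^{-v/4}$.

Define $v_0$ by $\theta'(v_0)=|\rho|/2$. On $[0,v_0]$, van der Corput's first derivative test gives $O(|\rho|^{-1})$. On $[v_0,\infty)$ we have $\theta''\ge c|\rho|$ and $z^{-1/4}\le C|\rho|^{-1/6}$. There the second derivative test gives $O(|\rho|^{-1/2-1/6})$.
\end{proof}

\subsection{}
We shall use the classical theorem on the Littlewood--Paley function $g^*$ \cite[Chapter IV, Theorem 2]{Ste70}. Let $P_th$ denote the Poisson integral of a function $h$ on $\R$, and let
\[
g_\kappa^*h(s)^2=\int_0^\infty\!\!\int_\R\big|t(\partial_tP_th)(s-ty)\big|^2(1+|y|)^{-\kappa}\,dy\,\frac{dt}t .
\]
Then $\|g_\kappa^*h\|_q\le C\|h\|_q$ whenever $\kappa>1$, $1<q<\infty$ and $q>2/\kappa$. The device of comparing square functions through Mellin transforms is known; see Kaneko and Sunouchi \cite{KS85}.

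\begin{lem}\label{lem:G}
If $3/2<q<\infty$ and $h\in L^q[0,1]$, then
\[
\Big\|\Big(\int_0^\infty|\pr{\Psi_t(\cdot-s)}{h}|^2\,\frac{dt}t\Big)^{1/2}\Big\|_{L^q(\R,\,ds)}\le C\|h\|_q .
\]
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $h\in C_c^\infty(0,1)$. The square function in question is then $G_Mh$, where
\[
G_mh(s)^2=\int_0^\infty\Big|\int m(t\xi)\ft h(\xi)e^{2\pi is\xi}\,d\xi\Big|^2\frac{dt}t .
\]
The Riesz projections are bounded on $L^q(\R)$. After applying them, and a reflection, it suffices to estimate $G_mh$ for $m(\xi)=M(\pm\xi)$ and for $h\in L^q(\R)$ with $\ft h\in L^1$ supported in $[0,\infty)$.

For such $h$ and any $m\in L^1\cap L^2(d\xi/\xi)$, Plancherel's theorem on the multiplicative group gives
\begin{equation}\label{eq:planch}
G_mh(s)^2=\frac1{2\pi}\int_\R|\widetilde m(\rho)|^2\Big|\int_0^\infty\ft h(\xi)e^{2\pi is\xi}\xi^{i\rho}\,d\xi\Big|^2d\rho .
\end{equation}
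Moreover,
\[
(g_{4/3}^*h)^2=\int_\R(G_{m_y}h)^2(1+|y|)^{-4/3}\,dy,\qquad m_y(\xi)=2\pi\xi e^{-2\pi(1+iy)\xi}.
\]
We compute
\[
|\widetilde m_y(\rho)|^2=|\Gamma(1-i\rho)|^2(1+y^2)^{-1}e^{-2\rho\arctan y},
\]
and $|\Gamma(1-i\rho)|^2=\pi\rho/\sinh\pi\rho\ge c(1+|\rho|)e^{-\pi|\rho|}$. If $\rho y\le0$ and $|y|\ge1+|\rho|$, then $-2\rho\arctan y\ge\pi|\rho|-2$. For these $y$ we get $|\widetilde m_y(\rho)|^2\ge c(1+|\rho|)y^{-2}$, and so
\[
\int_\R|\widetilde m_y(\rho)|^2(1+|y|)^{-4/3}\,dy\ge c(1+|\rho|)^{-4/3}.
\]
By \eqref{eq:planch} and Lemma \ref{lem:mellin}, it follows that $G_mh\le Cg_{4/3}^*h$ pointwise for $m(\xi)=M(\pm\xi)$. The theorem on $g_{4/3}^*$ applies because $q>3/2$.
\end{proof}

\subsection{}
Next we write down Calder\'on's reproducing formula. The function $M$ does not vanish identically on either half-line. So there is a function $\phi$ with $\ft\phi\in C_c^\infty(\R\setminus\{0\})$ and $\int_0^\infty\ft\phi(t\xi)M(-t\xi)\,dt/t=1$ for all $\xi\ne0$. Then
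\[
\Phi(\xi)=1-\int_0^1\ft\phi(t\xi)M(-t\xi)\,\frac{dt}t
\]
is smooth, has compact support, and equals $1$ near the origin.

Let $1<p<3$, and let $f\in L^p[0,1]$ and $h\in L^q[0,1]$ be extended by zero. With $\phi_t(y)=t^{-1}\phi(y/t)$, we claim that
\begin{equation}\label{eq:cald}
\pr fh=\int_\R\Phi(\xi)\ft f(\xi)\pr{e_\xi}h\,d\xi+\int_0^1\!\!\int_\R(f*\phi_t)(s)\pr{\Psi_t(\cdot-s)}h\,ds\,\frac{dt}t,
\end{equation}
and that the integrals of the absolute values are at most $C\|f\|_p\|h\|_q$.

The bound is clear for the first integral. For the second, apply Cauchy--Schwarz in $t$ and H\"older's inequality in $s$. Then use the Littlewood--Paley inequality for $f*\phi_t$, and Lemma \ref{lem:G}, which is available since $3/2<q<\infty$.

To verify \eqref{eq:cald}, note that the integral in $s$ equals $\int\ft\phi(t\xi)M(-t\xi)\ft f(\xi)\pr{e_\xi}h\,d\xi$. If $t$ is restricted to $[\eta,1]$, the right side of \eqref{eq:cald} is therefore $\int\Phi(\eta\xi)\ft f(\xi)\pr{e_\xi}h\,d\xi$. This tends to $\pr fh$ as $\eta\to0$.

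\subsection{}
Finally we discretize. Let $W$ be the disjoint union of $\R$ and $(0,1]\times\R$, with the measure $\omega$ given by $d\xi$ and $ds\,dt/t$ respectively. Then \eqref{eq:cald} takes the form
\[
\pr fh=\int_W\pr f{g_w}\pr{v_w}h\,d\omega(w).
\]
The maps $w\mapsto v_w\in L^p[0,1]$ and $w\mapsto g_w\in L^q[0,1]$ are continuous, and each $v_w$ is a nonzero multiple of a function \eqref{eq:chirp}.

Partition $W$ into countably many relatively compact Borel sets, and subdivide each of them finely. By uniform continuity we obtain a partition $\{V_n\}$ of $W$ and points $w_n\in V_n$ such that
\[
\sum_n\int_{V_n}\|g_w\|_q\,\|v_w-v_{w_n}\|_p\,d\omega(w)\le\tfrac12 .
\]
Put $u_n=v_{w_n}$ and $u_n^*(f)=\int_{V_n}\pr f{g_w}\,d\omega(w)$. Then
\[
\sum_n\Big|u_n^*(f)\pr{u_n}h-\int_{V_n}\pr f{g_w}\pr{v_w}h\,d\omega(w)\Big|\le\tfrac12\|f\|_p\|h\|_q .
\]
Together with \eqref{eq:cald} and the bound on its absolute values, this verifies both hypotheses of Lemma \ref{lem:approx}. Moving the constant factors from $u_n$ into the functionals, we obtain an unconditional Schauder frame of functions \eqref{eq:chirp}. This proves Theorem \ref{thm:cubic}. \qed

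\end{document}
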